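# Completeness of Kleinian holomorphic space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact quotient of an open subset of the complex sphere by a strongly irreducible group of isometries is a quotient of the whole sphere, and so has dimension 3 or 7. The method also applies to group manifolds of arbitrary rank and to flat structures with large holonomy.

## 1. Introduction

A *holomorphic Riemannian metric* on a complex manifold is a holomorphic field of non-degenerate complex quadratic forms on the tangent bundle. Few compact manifolds carry one. In the Kähler case they are finitely covered by tori [IKO]. In dimension 3 the metric is always locally homogeneous [Du], and a finite cover carries a metric of constant curvature [DZ]. These results lead to the problem of describing the compact manifolds of constant curvature.

Up to a constant factor, the model of non-zero curvature is the complex sphere
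$$S_n=\{x\in\mathbf C^{n+1} : x_0^2+\dots+x_n^2=1\},$$
with isometry group $O(n+1,\mathbf C)$. For $n\ge2$, a manifold modelled on $S_n$ is *complete* if it is a quotient of $S_n$. Dumitrescu and Zeghib conjectured that every compact manifold modelled on $S_n$ is complete, and that its dimension is 3 or 7 [DZ, §2]. Kassel, Morita and Tholozan have shown that the second assertion follows from the first: $S_n$ has a compact quotient only for $n=1,3,7$ [KMT, Theorem 1.8].

We study the *Kleinian* case, in which the manifold is the quotient of a connected open subset $\Omega\subset S_n$ by a group of isometries acting freely and properly discontinuously. This includes every manifold whose developing map is injective. For $n=3$, Tholozan proved that $\Omega=S_3$ [Th1]. His theorem concerns groups of real rank one. The isotropy group $SO(n,\mathbf C)$ has higher rank as soon as $n\ge4$.

**Theorem 1.1.** *Let $M$ be a compact connected complex manifold of dimension $n\ge2$ with a Kleinian holomorphic Riemannian metric of constant non-zero curvature. Then at least one of the following holds.*

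1. *$M$ is complete, and $n=3$ or $7$.*
2. *$n$ is odd, and a finite index subgroup of the holonomy group preserves a totally isotropic subspace of $\mathbf C^{n+1}$ of dimension $(n+1)/2$.*

In case 2, a finite cover of $M$ has a holomorphic foliation whose leaves are isotropic, totally geodesic and of dimension $(n-1)/2$. So the conjecture holds, in every dimension, for Kleinian manifolds with no such foliation on a finite cover.

We do not prove the whole conjecture. Our argument says nothing about the completeness of non-Kleinian structures, and it does not settle case 2 for $n\ge5$.

Theorem 1.1 comes from two independent results. The first does not use the Kleinian hypothesis.

**Theorem 1.2.** *Let $M$ be a compact connected manifold modelled on $S_n$, $n\ge2$. Let $L$ be the identity component of the complex Zariski closure of its holonomy group. Then $n$ is odd. Either $L$ preserves a totally isotropic subspace of dimension $(n+1)/2$, or $L$ is transitive on $S_n$ and is the complexification of one of*
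$$SO(n+1),\qquad Sp(j)\cdot Sp(1)\ \ (n=4j-1),\qquad Spin(7)\ \ (n=7),\qquad Spin(9)\ \ (n=15).$$

The second concerns general homogeneous spaces. We say that $\Gamma$ *divides* a non-empty open set $\Omega$ if it preserves $\Omega$ and acts on it properly discontinuously and cocompactly. In Section 3 we define *balanced* representations of a reductive group $H$. If $-1$ belongs to the Weyl group of $H$, all its representations are balanced. So is the adjoint representation of any complex reductive group.

**Theorem 1.3.** *Suppose that we are in one of the following situations.*

*(a) $G$ is a connected complex linear algebraic group, $H$ is a reductive algebraic subgroup with balanced isotropy representation, $X=G/H$, and $\Gamma$ is Zariski dense in $G$.*

*(b) $\mathbf K=\mathbf R$ or $\mathbf C$, $H\subset GL(n,\mathbf K)$ is a reductive algebraic group whose action on $X=\mathbf K^n$ is balanced, and $\Gamma\subset G=H\ltimes\mathbf K^n$ has Zariski dense linear part in $H$.*

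*Then the only open subset of $X$ that $\Gamma$ can divide is $X$.*

**Corollary 1.4.**

*(i) Let $G_0$ be a connected complex simple Lie group, of any rank. Suppose that $\Gamma\subset G_0\times G_0$ divides an open subset $\Omega$ of $G_0$ by left and right multiplication, and that both projections of $\Gamma$ are Zariski dense. Then $\Omega=G_0$.*

*(ii) A compact Kleinian affine manifold is complete if its linear holonomy is Zariski dense in one of the following groups: $SO(n,\mathbf C)$ with $n\not\equiv2\bmod4$; $SO(p,q)$ with $p\ne q$ or $p$ even; $U(p,q)$; $Sp(2n,\mathbf R)$.*

Part (i) extends the theorem of [Th1] to complex groups of higher rank, under a density hypothesis. Part (ii) proves the Kleinian Markus conjecture for these holonomy groups. For flat manifolds of signature $(2,2)$ and arbitrary holonomy, that conjecture is a theorem of Diaf, Galiay and Hanounah [DGH1]; see also [DGH2].

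Following degenerating images of a small ball is an idea of Carrière [Ca], carried over to non-zero curvature by Klingler [Kl]. Studying the limit subspaces that they leave outside a divisible domain is the strategy of [Th1] and [DGH1]. In higher rank these limits come in many types, and a given sequence only produces an open part of such a subspace. The new step is an extremal choice of the sequence, which forces a whole subspace to lie outside $\Omega$ and to be approximated from inside at each of its points. Theorem 1.2 is an analogue of the results of Goldman and Hirsch on the algebraic hull of affine holonomy [GH]. Its proof uses characteristic classes in the spirit of [KO], [BL] and [Th2].

Section 2 gives examples. Section 3 fixes definitions and deduces Theorem 1.1 and Corollary 1.4 from Theorems 1.2 and 1.3. These are proved in Sections 4 and 5.

## 2. Examples

The sphere $S_3$ is the group $SL(2,\mathbf C)$, and its isometries include left and right multiplications. Every cocompact lattice $\Gamma$ gives a compact quotient. Ghys [Gh] deforms it by letting $\Gamma$ act also on the other side through a homomorphism $u:\Gamma\to SL(2,\mathbf C)$. When $u$ is trivial, the holonomy preserves isotropic planes of $\mathbf C^4$, so case 2 of Theorem 1.1 does occur.

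In dimension 7, a half-spin representation embeds $Spin(7,1)$ in $SO(8,\mathbf C)$ as a real form. This subgroup acts transitively on $S_7$ with compact stabilizer [KY, Theorem 4.2.1]. Its torsion-free cocompact lattices give compact quotients whose holonomy is Zariski dense in $SO(8,\mathbf C)$. These belong to case 1 and not to case 2.

Some condition on the isotropy is needed in Theorem 1.3. The group generated by $z\mapsto2z$ is Zariski dense in the homotheties and divides $\mathbf C^n\setminus\{0\}$. Here the images of a ball shrink to a point. A reducible example shows what happens in an orthogonal geometry. If $V\subset\mathbf C^{n+1}$ is isotropic, an isometry that expands $V$ and contracts a dual isotropic subspace flattens suitable balls onto open parts of $V^\perp\cap S_n$. This submanifold has more than half the dimension of $S_n$, and its generic translates cross it. We shall see that such crossings are incompatible with a cocompact proper action.

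## 3. Geometric structures and their pieces

Let $X=G/H$ be as in Theorem 1.3, with base point $o$. Choose a maximal compact subgroup $K_H$ of $H$ and a Cartan subspace $\mathfrak a\subset\mathfrak h$, so that
$$H=K_H\exp(\mathfrak a)K_H .$$
The space $\mathfrak a$ acts on $\mathfrak g$ diagonalizably, with real weights. Fix an $H$-invariant decomposition $\mathfrak g=\mathfrak h\oplus T$, and identify $T$ with $T_oX$. In case (b), take $T=\mathbf K^n$.

For $a\in\mathfrak a$, let $\mathfrak q_a$ be the sum of the eigenspaces of $\operatorname{ad}a$ with non-negative eigenvalues. It is a subalgebra of $\mathfrak g$. Let $Q_a$ be the corresponding connected subgroup, and put $T_a=T\cap\mathfrak q_a$.

**Definition 3.1.** A *piece* of $X$ is a connected immersed submanifold of the form $gQ_a\cdot o$, with $g\in G$ and $a\in\mathfrak a$. The representation $T$ is *balanced* if for every $a\in\mathfrak a$ there is $h\in H$ such that
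$$T_a+h\cdot T_a=T.$$

The tangent space at $o$ to $Q_a\cdot o$ is $T_a$. In case (b), pieces are affine subspaces.

If $-1$ belongs to the restricted Weyl group of $H$, we can choose $h$ with $h\cdot T_a=T_{-a}$, so $T$ is balanced. If $H$ is complex and $T$ is the adjoint representation, then $T_a$ contains a Borel subalgebra. We can then choose $h$ sending this subalgebra to an opposite one.

We end this section with the deductions announced in the introduction.

**Proof of Theorem 1.1.** Write $M=\Gamma\backslash\Omega$, and let $L$ be as in Theorem 1.2. Suppose that case 2 does not hold. Then $n$ is odd and $S_n=L/H$, where $L$ is one of the four groups listed there.

The identity component of $H$ is the complexification of, respectively,
$$SO(n),\qquad Sp(j-1)\cdot Sp(1),\qquad G_2,\qquad Spin(7).$$
The Weyl group of each of these contains $-1$. The subgroup $\Gamma\cap L$ has finite index in $\Gamma$, so it divides $\Omega$, and it is Zariski dense in $L$. Theorem 1.3(a), applied with $G=L$, gives $\Omega=S_n$. Finally $n=3$ or $7$ by [KMT, Theorem 1.8]. $\square$

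**Proof of Corollary 1.4.** For (ii), the restricted Weyl group of each listed group contains $-1$, and Theorem 1.3(b) applies.

For (i), the isotropy representation is the adjoint one, so it suffices to show that $\Gamma$ is Zariski dense in $G_0\times G_0$. Suppose it is not. By Goursat's lemma, the Lie algebra of its Zariski closure is the graph of an automorphism $\sigma$ of $\mathfrak g_0$. A finite index subgroup of $\Gamma$ then preserves the holomorphic function
$$f(x)=\operatorname{tr}(\operatorname{Ad}(x)\,\sigma).$$
This is a non-zero matrix coefficient of a non-trivial irreducible representation, so it is not constant. But $|f|$ attains a maximum on $\Omega$ by cocompactness, which is impossible. $\square$

## 4. The holonomy of a compact space form

Let $M$ be compact, connected and modelled on $S_n$. Passing to a finite cover, we assume that the holonomy group lies in the connected group $L\subset SO(n+1,\mathbf C)$.

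Let $(E,\nabla)$ be the associated flat orthogonal bundle of rank $n+1$. The developing map defines a holomorphic section $x$ of $E$ of norm 1, and $\nabla x$ identifies $TM$ with $x^\perp$. Let $\nabla^0$ be the connection on $E$ for which $x$ is parallel and which induces the Levi-Civita connection on $x^\perp$.

Let $\mathrm{vol}$ be the holomorphic volume form of $M$. It is closed, and
$$\mathrm{vol}\wedge\mathrm{vol}=0,\qquad \int_M\mathrm{vol}\wedge\overline{\mathrm{vol}}\ne0 .$$
Consequently
$$[\mathrm{vol}]\ne[\overline{\mathrm{vol}}]\quad\text{in }H^n(M,\mathbf C).\tag{1}$$

Suppose that $n$ is even. The Pfaffian of the Levi-Civita curvature comes from an invariant holomorphic $n$-form on $S_n$, so it equals $c\,\mathrm{vol}$ for a constant $c$. Restriction to the real sphere shows that $c$ is real and non-zero. Now reduce the structure group of $TM$ to $SO(n)$ and use a real connection. By Chern–Weil theory, the class of the Pfaffian is real. This contradicts (1). We therefore assume from now on that $n$ is odd.

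### 4.1. A secondary class

For two orthogonal connections $D,D'$ on $E$, consider the connection $(1-t)D+tD'$ over $M\times[0,1]$. Let $\tau(D,D')$ be the integral over $[0,1]$ of the Pfaffian of its curvature. This is an $n$-form on $M$ with two standard properties:

- $d\tau(D,D')=\operatorname{Pf}(D')-\operatorname{Pf}(D)$, with the usual sign convention;
- $\tau(D,D')+\tau(D',D'')-\tau(D,D'')$ is exact.

A *real structure* on $E$ is a smooth reduction of its structure group to $SO(n+1)$. It assigns to each connection $D$ a conjugate connection $\overline D$, which is flat if $D$ is. For flat $D$, put
$$\beta(D)=[\tau(D,\overline D)]\in H^n(M,\mathbf C).$$
Any two real structures are homotopic, since $SO(n+1,\mathbf C)/SO(n+1)$ is contractible. Hence $\beta(D)$ does not depend on the real structure. In particular it is invariant under gauge transformations. It also depends continuously on $D$ in the smooth topology.

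**Lemma 4.1.** *We have $\beta(\nabla)\ne0$.*

**Proof.** Choose a real structure for which $x$ is real. The form $\tau(\nabla^0,\nabla)$ comes from an invariant holomorphic $n$-form on $S_n$, so it equals $c\,\mathrm{vol}$. On the real sphere it is Chern's transgression form [Ch], whose integral is real and non-zero. Thus $c\in\mathbf R\setminus\{0\}$.

The section $x$ is parallel for both $\nabla^0$ and $\overline{\nabla^0}$, and hence for the interpolating connection over $M\times[0,1]$. The Pfaffian of that connection vanishes, so $\tau(\nabla^0,\overline{\nabla^0})=0$. Therefore
$$\beta(\nabla)=\big[\tau(\nabla,\nabla^0)+\tau(\overline{\nabla^0},\overline\nabla)\big]=c\,[\overline{\mathrm{vol}}-\mathrm{vol}],$$
which is non-zero by (1). $\square$

**Lemma 4.2.** *Let $D$ be a flat connection on $E$. Suppose that $E=E_1\oplus E_2$ is a parallel orthogonal decomposition into non-zero subbundles, each with special orthogonal holonomy. Then $\beta(D)=0$.*

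**Proof.** Choose a real structure preserving both summands. If their ranks are odd, the Pfaffian over $M\times[0,1]$ vanishes identically.

If their ranks are even, that Pfaffian is $P_1\wedge P_2$, where $P_i$ is the Pfaffian of $E_i$. Each $P_i$ is closed and restricts to zero on $M\times\{0\}$ and on $M\times\{1\}$. In particular $P_1=d\alpha$ on $M\times[0,1]$, so $P_1\wedge P_2=d(\alpha\wedge P_2)$. The form $\alpha\wedge P_2$ restricts to zero at both ends. By Stokes' formula, the integral of $P_1\wedge P_2$ over $[0,1]$ is exact. $\square$

**Proposition 4.3.** *If $L$ is reducible on $\mathbf C^{n+1}$, it preserves a totally isotropic subspace of dimension $(n+1)/2$.*

**Proof.** Let $F$ be a proper non-zero invariant subspace. If $F$ is non-degenerate, the decomposition $F\oplus F^\perp$ contradicts Lemmas 4.1 and 4.2. Here the connectedness of $L$ ensures that the holonomy on each summand is special orthogonal.

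So $F\cap F^\perp$ is a non-zero invariant isotropic subspace. Let $W\subset E$ be the corresponding parallel subbundle, and suppose that its rank is less than $(n+1)/2$. A real structure gives a smooth splitting
$$E=W\oplus E'\oplus\overline W,\qquad E'=(W\oplus\overline W)^\perp\ne0 .$$
The connection $\nabla$ preserves $W$ and $W^\perp=W\oplus E'$, so it is block upper triangular.

Conjugate it by the orthogonal gauge transformation $\operatorname{diag}(s,1,s^{-1})$. This multiplies the off-diagonal blocks by $s$ or $s^2$. As $s\to0$, the resulting connections converge to a flat block diagonal connection $\nabla'$. By gauge invariance and continuity, $\beta(\nabla')=\beta(\nabla)\ne0$. This contradicts Lemma 4.2, applied to $(W\oplus\overline W)\oplus E'$. $\square$

### 4.2. Irreducible holonomy

To finish the proof of Theorem 1.2, suppose that $L$ is irreducible. It is then reductive. After conjugation, it is the complexification of a compact connected group $K\subset SO(n+1)$.

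We claim that $K$ is transitive on the real unit sphere. Otherwise, by approximation and averaging, some $K$-invariant polynomial is non-constant on that sphere. This polynomial is $L$-invariant, so its composition with the developing map descends to a holomorphic function on $M$. The function is not constant, because the developing map is open and $S_n$ is connected. This contradicts the compactness of $M$.

By the classification of Montgomery–Samelson and Borel [Be, 7.13], a compact connected subgroup of $SO(n+1)$ that is transitive on an odd-dimensional sphere either commutes with an orthogonal complex structure or is one of the four groups in Theorem 1.2. In the first case the eigenspaces of the complex structure would be $L$-invariant, which we have excluded.

It remains to see that $L$ is transitive on $S_n$. Let $v$ be a real unit vector. Its orbit is open in $S_n$, since $K\cdot v$ is the real sphere. Moreover $v$ has minimal Hermitian norm among the points of $S_n$, so its orbit is closed by the theorem of Kempf and Ness [KN]. Hence $L\cdot v=S_n$. The stabilizer of $v$ is stable under complex conjugation, and so it is the complexification of the stabilizer of $v$ in $K$. This proves Theorem 1.2. $\square$

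## 5. Extending the open set to the whole model

We return to the notation of Section 3. Suppose that $\Gamma\subset G$ divides $\Omega$, and that $\Omega\ne X$. Fix a compact set $D\subset\Omega$ with $\Gamma D=\Omega$.

The following proposition uses neither Zariski density nor the balanced condition.

**Proposition 5.1.** *There is a piece $\mathcal E$ of $X$ such that:*

1. *$\mathcal E$ is disjoint from $\Omega$;*
2. *every point of $\mathcal E$ has a neighbourhood $N$ in $\mathcal E$ for which there is a sequence $u_j\to1$ in $G$ with $u_jN\subset\Omega$.*

### 5.1. Escaping sequences

A sequence $(\gamma_j)$ in $\Gamma$ is *escaping at* $y\in X$ if it leaves every finite subset of $\Gamma$ and there are points $x_j$, all in one compact subset of $\Omega$, with $\gamma_jx_j\to y$.

Since the action on $\Omega$ is proper, such a point $y$ lies outside $\Omega$. Conversely, because $\Gamma D=\Omega$, there is an escaping sequence at every point of $\partial\Omega$. This boundary is not empty, as $X$ is connected.

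**Lemma 5.2.** *Let $(\gamma_j)$ be escaping at $y$. After passing to a subsequence, we can write*
$$\gamma_j=g_j\exp(a_j)\,c_j,\qquad a_j\in\mathfrak a,\quad g_j\to g,\quad c_j\to c,$$
*with $g\cdot o=y$ and $c^{-1}\cdot o\in\Omega$. Moreover there is $a\in\mathfrak a$ such that, for each weight $\lambda$ of $\mathfrak g$, the sequence $\lambda(a_j)$ tends to $+\infty$, to a finite limit, or to $-\infty$, according as $\lambda(a)$ is positive, zero or negative.*

*Finally, $y$ has a neighbourhood $N$ in the piece $gQ_a\cdot o$ such that $(\gamma_j)$ is escaping at every point of $N$, and $g_jg^{-1}N\subset\Omega$ for large $j$.*

**Proof.** We may assume that $x_j$ converges in $\Omega$. Choose convergent sequences $c_j'$ and $g_j'$ in $G$ with $c_j'x_j=o$ and $g_j'\cdot o=\gamma_jx_j$. Then $(g_j')^{-1}\gamma_j(c_j')^{-1}$ lies in $H$. Take its Cartan decomposition and absorb the two compact factors into $g_j'$ and $c_j'$. After extraction this gives the stated expression, and we may assume that every $\lambda(a_j)$ converges in $[-\infty,+\infty]$.

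Let $\mathfrak a_0$ be the common kernel of the weights whose limit is finite. The sequence $a_j$ stays at bounded distance from $\mathfrak a_0$. For $a$ we take the projection of $a_j$ onto $\mathfrak a_0$, for one sufficiently large $j$.

The operators $\operatorname{Ad}(\exp(-a_j))$ are uniformly bounded on $T_a$. Hence, if $B$ is a small enough ball about $0$ in $T_a$, the points
$$x_j(v)=c_j^{-1}\exp\big(\operatorname{Ad}(\exp(-a_j))v\big)\cdot o\qquad(v\in B,\ j\text{ large})$$
all lie in one compact subset of $\Omega$. Since $\exp(a_j)$ fixes $o$,
$$\gamma_jx_j(v)=g_j\exp(v)\cdot o .$$
We have $\mathfrak q_a=(\mathfrak q_a\cap\mathfrak h)\oplus T_a$, so $N=g\exp(B)\cdot o$ is a neighbourhood of $y$ in $gQ_a\cdot o$. The last formula gives both assertions about $N$. $\square$

We need to describe this piece in terms of the sequence alone. Regard $\mathfrak g$ as a real vector space of dimension $d$, with a Euclidean norm for which the weight spaces are orthogonal. Let $s_1(\gamma)\ge\dots\ge s_d(\gamma)$ be the singular values of $\operatorname{Ad}\gamma$. When $s_l(\gamma)>s_{l+1}(\gamma)$, let $U_l(\gamma)$ be the span of the $l$ longest axes of the image of the unit ball. Conditions on $s_0$ or $s_{d+1}$ are understood to be empty, and $U_d=\mathfrak g$.

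We use two elementary facts.

- Multiplying $\gamma_j$ on either side by a bounded sequence changes its singular values by bounded factors.
- Suppose that $s_l(\gamma_j)/s_{l+1}(\gamma_j)\to\infty$ and $U_l(\gamma_j)\to U$. Multiplying on the right by a bounded sequence does not change the limit $U$. Multiplying on the left by a sequence tending to $g$ replaces it by $\operatorname{Ad}(g)U$.

For a sequence as in Lemma 5.2, let $k$ be the number of positive eigenvalues of $\operatorname{ad}a$, counted with multiplicity, and let $l=\dim\mathfrak q_a$. Then $s_i(\gamma_j)$ tends to infinity for $i\le k$, tends to zero for $i>l$, and stays in a compact subset of $(0,\infty)$ for $k<i\le l$. We call $(k,l)$ the *type* of the sequence. The two facts above give
$$U_l(\gamma_j)\longrightarrow\operatorname{Ad}(g)\,\mathfrak q_a .\tag{2}$$

### 5.2. A whole piece outside $\Omega$

**Proof of Proposition 5.1.** Among all escaping sequences as in Lemma 5.2, at all points of $X$, choose one whose type $(k,l)$ has $l-k$ as small as possible. With the notation of that lemma, put
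$$\mathfrak q=\operatorname{Ad}(g)\mathfrak q_a,\qquad Q=gQ_ag^{-1},\qquad \mathcal E=Q\cdot y .$$
Let $A$ be the set of points of $X$ at which there is an escaping sequence $(\delta_j)$ satisfying
$$s_k(\delta_j)\to\infty,\qquad s_{l+1}(\delta_j)\to0,\qquad \frac{s_l(\delta_j)}{s_{l+1}(\delta_j)}\to\infty,\qquad U_l(\delta_j)\to\mathfrak q .\tag{3}$$
Then $y\in A$ by (2), and $A$ is disjoint from $\Omega$.

*The set $A$ is closed.* Every compact subset of $\Omega$ is covered by finitely many translates of $D$. So, after extraction and multiplication of $\delta_j$ on the right by a fixed element of $\Gamma$, we may take the points $x_j$ in $D$. This does not affect (3). Now let $y_i\in A$ converge to $y'$. From the sequence at $y_i$, take one term far enough along. These terms form an escaping sequence at $y'$, with base points in $D$, which satisfies (3).

*The set $A\cap\mathcal E$ is open in $\mathcal E$.* Let $y'\in A\cap\mathcal E$, and let $(\delta_j)$ be an escaping sequence at $y'$ satisfying (3). Apply Lemma 5.2 to it, obtaining $g'$, $a'$, a neighbourhood $N'$ and a type $(k',l')$.

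By (3), we have $k'\ge k$ and $l'\le l$. The minimality of $l-k$ forces $(k',l')=(k,l)$. Comparing (2) with (3), we get $\operatorname{Ad}(g')\mathfrak q_{a'}=\mathfrak q$. The piece of this new sequence is therefore
$$g'Q_{a'}\cdot o=Q\cdot y'=\mathcal E .$$
So $N'$ is a neighbourhood of $y'$ in $\mathcal E$. The same sequence $(\delta_j)$ is escaping at every point of $N'$, and hence $N'\subset A$.

Since $\mathcal E$ is connected, $\mathcal E\subset A$. This proves assertion 1. Assertion 2 follows from the last statement of Lemma 5.2, applied at each $y'\in\mathcal E$ as in the preceding paragraph. $\square$

### 5.3. Crossing pieces

**Proof of Theorem 1.3.** Suppose that $\Omega\ne X$, and let $\mathcal E$ be the piece given by Proposition 5.1. After translating $\Omega$ and conjugating $\Gamma$, we may assume that $\mathcal E=Q_a\cdot o$. Since $T$ is balanced,
$$H'=\{h\in H: T_a+h\cdot T_a=T\}$$
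is a non-empty Zariski open subset of $H$. We claim that, for some $\gamma\in\Gamma$, the pieces $\mathcal E$ and $\gamma\mathcal E$ meet transversally at some point.

In case (b), choose $\gamma$ with linear part in $H'$. Then $\mathcal E$ and $\gamma\mathcal E$ are affine subspaces whose directions span $\mathbf K^n$, and the claim follows.

In case (a), $Q_a$ is an algebraic subgroup. Indeed, it depends only on the signs of the weights at $a$, so we can take $a$ to generate a cocharacter of $H$. Consider the product map
$$Q_a\times H'\times Q_a\longrightarrow G .$$
It is a submersion at $(1,h,1)$ for $h\in H'$, because
$$\mathfrak q_a+\mathfrak h+\operatorname{Ad}(h)\mathfrak q_a=\mathfrak g .$$
By Chevalley's theorem, its image contains a non-empty Zariski open subset of the connected group $G$. So it contains an element $\gamma=q_1hq_2$ of $\Gamma$. The pieces $\mathcal E=q_1\mathcal E$ and $\gamma\mathcal E=q_1h\mathcal E$ both pass through $q_1\cdot o$. Their tangent spaces there are the images under $q_1$ of $T_a$ and $h\cdot T_a$, which span. This proves the claim.

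At such a point of transverse intersection, take $N$ and $u_j\to1$ as in Proposition 5.1. Transverse intersections persist under small perturbations, so $u_jN$ meets $\gamma\mathcal E$ for large $j$. But $u_jN$ is contained in $\Omega$, whereas $\gamma\mathcal E$ is disjoint from $\gamma\Omega=\Omega$. This contradiction proves that $\Omega=X$. $\square$

The obstacle in case 2 of Theorem 1.1 can now be seen. When $L=SL(m+1,\mathbf C)$ acts on $S_{2m+1}$, the isotropy representation is $\mathbf C^m\oplus(\mathbf C^m)^*\oplus\mathbf C$. It is not balanced for $m\ge3$, and generic translates of the piece given by Proposition 5.1 may be disjoint from it.

## References

[Be] A. Besse, *Einstein manifolds*, Springer, 1987.

[BL] Y. Benoist, F. Labourie, Sur les espaces homogènes modèles de variétés compactes, *Publ. Math. IHÉS* 76 (1992).

[Ca] Y. Carrière, Autour de la conjecture de L. Markus sur les variétés affines, *Invent. Math.* 95 (1989).

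[Ch] S.-S. Chern, On the curvatura integra in a Riemannian manifold, *Ann. of Math.* 46 (1945).

[DGH1] F. Diaf, B. Galiay, M. Hanounah, Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature (2,2), arXiv:2601.01276.

[DGH2] F. Diaf, B. Galiay, M. Hanounah, On divisible domains of the flat affine space with parallel volume, arXiv:2611.19331.

[Du] S. Dumitrescu, Homogénéité locale pour les métriques riemanniennes holomorphes en dimension 3, *Ann. Inst. Fourier* 57 (2007).

[DZ] S. Dumitrescu, A. Zeghib, Global rigidity of holomorphic Riemannian metrics on compact complex 3-manifolds, *Math. Ann.* 345 (2009).

[Gh] É. Ghys, Déformations des structures complexes sur les espaces homogènes de SL(2,C), *J. Reine Angew. Math.* 468 (1995).

[GH] W. Goldman, M. Hirsch, Affine manifolds and orbits of algebraic groups, *Trans. Amer. Math. Soc.* 295 (1986).

[IKO] M. Inoue, S. Kobayashi, T. Ochiai, Holomorphic affine connections on compact complex surfaces, *J. Fac. Sci. Univ. Tokyo* 27 (1980).

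[Kl] B. Klingler, Complétude des variétés lorentziennes à courbure constante, *Math. Ann.* 306 (1996).

[KMT] F. Kassel, Y. Morita, N. Tholozan, Compact quotients of homogeneous spaces and homotopy theory of sphere bundles, arXiv:2601.05857.

[KN] G. Kempf, L. Ness, The length of vectors in representation spaces, *Lecture Notes in Math.* 732, Springer, 1979.

[KO] T. Kobayashi, K. Ono, Note on Hirzebruch's proportionality principle, *J. Fac. Sci. Univ. Tokyo* 37 (1990).

[KY] T. Kobayashi, T. Yoshino, Compact Clifford–Klein forms of symmetric spaces – revisited, *Pure Appl. Math. Q.* 1 (2005).

[Th1] N. Tholozan, Sur la complétude de certaines variétés pseudo-riemanniennes localement symétriques, *Ann. Inst. Fourier* 65 (2015).

[Th2] N. Tholozan, Volume and non-existence of compact Clifford–Klein forms, arXiv:1511.09448.

*Keywords:* holomorphic Riemannian metrics, space forms, completeness, divisible domains.

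*Mathematics Subject Classification:* 53C56, 57M50, 22E40.
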